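\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage[round,comma]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\NOR}{\textsf{NOR}}
\newcommand{\PUR}{\textsf{PURIFY}}

\title{The approximation threshold of the multiclass network equilibrium problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nonatomic routing games in which every class of players has its own cost functions. Exact equilibria of these games are hard to compute, and we determine how well they can be approximated. In a $\rho$-equilibrium, no player pays more than $\rho$ times the cost of a best path. Suppose that the costs are affine and that, on each arc, the slopes of any two classes differ by a factor of at most $\kappa$. We prove that a $\rho$-equilibrium can be computed in polynomial time if $\rho\geq(1+\kappa)/(2\sqrt{\kappa})$, and that the problem is PPAD-complete for every smaller $\rho$, already with three classes on an acyclic graph. For polynomial costs of degree $p$, the threshold is $1+p(\kappa-1)^2/8+O((\kappa-1)^3)$ as $\kappa$ tends to $1$. With no assumption relating the classes, one linear program achieves $\rho=O(L\log L)^p$, where $L$ bounds the number of arcs of a path, and achieving $(L/256)^p$ is PPAD-hard.
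\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Context}
Traffic forecasts rest on the principle of \citet{Wa52}: every traveler takes a route that is cheapest given the congestion. If all travelers evaluate congestion in the same way, the resulting flow is the optimum of a convex program \citep{Be56}. Real traffic mixes vehicles and drivers that evaluate it differently. The multiclass model \citep{Da72,Sm79} therefore gives each class its own cost functions, and the convex program is then lost.

\citet{MP19} observed that no algorithm with a complexity guarantee was known in this model for polynomial costs, or even for affine ones. For affine costs, they gave a polynomial algorithm when the numbers of vertices and classes are fixed, and a pivoting algorithm in general. They asked whether the problem is PPAD-complete, and \citet{KW25} proved that it is.

A planner does not need an exact equilibrium, however, and the classes of a real network often resemble each other. This paper asks how close to an equilibrium one can get in polynomial time, and how the answer depends on that resemblance.

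\subsubsection*{Model}
The network is a directed graph $D=(V,A)$, and $K$ is a finite set of \emph{classes}. Class $k$ has an origin $s^k$, a destination $t^k\neq s^k$ reachable from it, and a rational demand $d^k>0$. Its cost on arc $a$ is a nonconstant polynomial
$$c_a^k(x)=\beta_a^k+\sum_{j=1}^p\alpha_{a,j}^kx^j$$
with nonnegative rational coefficients. The \emph{degree} $p\geq1$ is fixed throughout. The case $p=1$ is the affine model of Meunier and Pradeau, and $p=4$ includes the BPR functions used in practice.

Paths are simple. A \emph{routing} gives, for each class $k$, a list of $s^k$-$t^k$ paths, said to be \emph{used}, with positive amounts summing to $d^k$. We write $x_a^k$ for the flow of class $k$ on $a$, and $x_a=\sum_kx_a^k$ for the \emph{load} of $a$. A path $P$ costs $c^k(P)=\sum_{a\in P}c_a^k(x_a)$ to class $k$, and $\pi^k$ is the least cost of an $s^k$-$t^k$ path. For $\rho\geq1$, the routing is a \emph{$\rho$-equilibrium} if
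$$c^k(P)\leq\rho\,\pi^k\qquad\text{for every class $k$ and every path $P$ that it uses.}$$
This is the usual multiplicative notion of approximation \citep{RT02,CKS11}. The case $\rho=1$ is that of an exact equilibrium, which exists if real amounts are allowed \citep{Sc73}.

An instance has \emph{spread at most $\kappa$} if $\alpha_{a,j}^k\leq\kappa\,\alpha_{a,j}^l$ for all $a\in A$, all $j\geq1$, and all $k,l\in K$. The constants $\beta_a^k$ are unrestricted, so class-specific tolls do not affect the spread. We put
$$\rho^*(\kappa)=\frac{1+\kappa}{2\sqrt\kappa}.$$

\subsubsection*{Contribution}
Our main result settles the affine case for every spread and every factor (Theorem~\ref{thm:affine}). If $\rho\geq\rho^*(\kappa)$, one convex quadratic program yields a $\rho$-equilibrium, for any graph and any number of classes. If $\rho<\rho^*(\kappa)$, the problem is PPAD-complete. Three classes suffice for hardness, and two suffice when $\rho<2$, hence for every $\kappa\leq13$.

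For comparison, replacing all slopes on an arc by the smallest one gives a convex program that guarantees the factor $\kappa$. For $\kappa=2$ this guarantee is $2$, whereas $\rho^*(2)<1.061$. In the other direction, the theorem rules out an approximation scheme for every $\kappa>1$, however close to $1$, unless PPAD can be solved in polynomial time.

Second, we locate the threshold for costs of any degree when the classes are similar: it is $1+p(\kappa-1)^2/8+O((\kappa-1)^3)$ (Theorem~\ref{thm:degree}). For $p=4$ and $\kappa=1.2$, our bounds place it between $1.016$ and $1.021$.

Third, we remove all assumptions on the classes. If paths have at most $L$ arcs, one linear program yields an $O(L\log L)^p$-equilibrium (Theorem~\ref{thm:lp}), while finding an $(L/256)^p$-equilibrium is PPAD-hard (Theorem~\ref{thm:general}). In terms of the number of vertices, the best achievable factor is $|V|^{p\pm o(1)}$.

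Both algorithms solve a monotone variational inequality that stands in for the game. All the lower bounds come from one construction, which turns a small failure of monotonicity into an amplifier.

Some questions remain open. For $p\geq2$ we do not determine the exact threshold at a given $\kappa$, and a factor $O(\log L)^p$ separates the bounds of the third result. We do not know whether two classes suffice for hardness when $\rho\geq2$. Finally, the lower bounds concern the guarantee for every player defined above, not a guarantee on average over the players.

\subsubsection*{Related works}
The closest result is the PPAD-completeness theorem of \citet{KW25}. Their reduction starts from bimatrix games at inverse-polynomial accuracy, and their theorem concerns exact equilibria, with no bound on the spread. Membership of the exact affine problem in PPAD is due to \citet{MP19}; see also \citet{FHHH23}. We know of no earlier constant-factor hardness result for this model, and of no polynomial algorithm with an approximation guarantee on arbitrary instances.

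The transportation literature offers methods that converge under additional hypotheses. Diagonalization requires weak interactions between the classes \citep{MM88}, and the descent method of \citet{MW04} requires nested monotonicity.

We use three ideas from earlier work. Replacing a game by a nearby tractable one is a known route to approximate equilibria: \citet{CFGS15} approximate weighted atomic games by potential games. Monotone variational inequalities can be solved by convex quadratic programming when they are affine \citep{CPS92}, and by ellipsoid methods in general \citep{Lu85,AFSZ25}. Our reductions start from the \textsc{Pure-Circuit} problem, which \citet{DFHM24} introduced and used to obtain tight thresholds for graphical and polymatrix games.

\subsubsection*{Structure of the paper}
Section~\ref{sec:properties} relates approximate equilibria to monotone variational inequalities. Section~\ref{sec:algorithms} states the two algorithmic theorems (Section~\ref{subsec:algorithms}) and proves them (Sections~\ref{subsec:spread} and~\ref{subsec:lp}).

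Section~\ref{sec:hardness} is about hardness. It recalls \textsc{Pure-Circuit} (Section~\ref{subsec:pure}), builds the network (Section~\ref{subsec:network}), and analyzes its approximate equilibria (Section~\ref{subsec:analysis}). The threshold theorems are derived in Section~\ref{subsec:main}.

\section{Mathematical properties of approximate equilibria}\label{sec:properties}

Put $c_{\min}=\min_{a,k}c_a^k(d^k/|A|)$, a positive number of polynomial encoding length.

\begin{lemma}\label{lem:cmin}
In any routing, every class uses a path of cost at least $c_{\min}$.
\end{lemma}

\begin{proof}
Some arc leaving $s^k$ carries at least $d^k/|A|$ units of class $k$.
\end{proof}

Let $X\subseteq\R^n$ be a nonempty rational polytope, given by inequalities, and let $F:X\to\R^n$. A point $z\in X$ is an \emph{$\omega$-solution} of the variational inequality $(X,F)$ if $F(z)\cdot(z'-z)\geq-\omega$ for all $z'\in X$. It is a \emph{solution} if this holds with $\omega=0$. A continuous $F$ has a solution, by Brouwer's theorem. The map $F$ is \emph{monotone} if $(F(z)-F(z'))\cdot(z-z')\geq0$ for all $z,z'\in X$. The next proposition collects known facts.

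\begin{proposition}\label{prop:vi}
Let $F$ be a polynomial map of fixed degree with rational coefficients.
\begin{enumerate}
\item If $F(z)=Mz+c$ and $z\cdot Mz\geq0$ for all $z\in\R^n$, a solution can be computed in polynomial time by a convex quadratic program. The program is linear if $M$ is skew-symmetric.
\item If $F$ is monotone, an $\omega$-solution can be computed in time polynomial in the input size and $\log(1/\omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), write $X=\{z:Bz\geq b\}$. Minimize $z\cdot(Mz+c)-b\cdot u$ subject to $Bz\geq b$, $u\geq0$, and $B^Tu=Mz+c$. On the feasible set, the objective equals $u\cdot(Bz-b)\geq0$. By linear programming duality, $z$ is a solution exactly when it extends to a feasible pair of value zero. The optimum is therefore zero, and an optimal pair can be found exactly in polynomial time \citep{KTK80}.

For (2), we use the main theorem of \citet{AFSZ25}. It applies to a map on a convex body that can be evaluated in polynomial time, is $\Lambda$-Lipschitz, is bounded by $\Lambda'$, and satisfies the Minty condition. It finds an $\omega$-solution in time polynomial in the dimension, $\log\Lambda$, and $\log(\Lambda'/\omega)$. Continuous monotone maps satisfy the Minty condition, and here $\log\Lambda$ and $\log\Lambda'$ are polynomially bounded. We apply the theorem in the affine hull of $X$.
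\end{proof}

From now on, $X$ is the polytope of vectors $\xx=(x_a^k)$ such that, for each $k$, the vector $(x_a^k)_{a\in A}$ is an $s^k$-$t^k$ flow of value $d^k$ with $0\leq x_a^k\leq d^k$.

\begin{proposition}\label{prop:surrogate}
Let $F$ be a given monotone polynomial map on $X$, of degree at most $p$, such that
\begin{equation}\label{eq:sandwich}
c_a^k(x_a)/\rho\leq F_a^k(\xx)\leq c_a^k(x_a)\qquad\text{for all $\xx\in X$, $a\in A$, $k\in K$.}
\end{equation}
Then a $(\rho+\varepsilon)$-equilibrium can be computed in time polynomial in the input size and $\log(1/\varepsilon)$. If $F$ is as in Proposition~\ref{prop:vi}(1), a $\rho$-equilibrium can be computed in polynomial time.
\end{proposition}

\begin{proof}
Let $\xx$ be an $\omega$-solution. Decompose the flow of each class into at most $|A|$ paths and cycles, with positive amounts $f_P^k$ and $f_C^k$. Write $F^k(P)=\sum_{a\in P}F_a^k(\xx)$, and let $\tilde\pi^k$ be the minimum of $F^k$ over the $s^k$-$t^k$ paths. Comparing $\xx$ with a multiflow that sends each class along a minimizing path gives
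\begin{equation}\label{eq:gap}
\sum_{k,P}f_P^k\bigl(F^k(P)-\tilde\pi^k\bigr)+\sum_{k,C}f_C^kF^k(C)\leq\omega.
\end{equation}
All terms are nonnegative, and those of the cycles are positive by~\eqref{eq:sandwich}. If $\omega=0$, there is thus no cycle, and every path of the decomposition satisfies $c^k(P)\leq\rho F^k(P)=\rho\tilde\pi^k\leq\rho\pi^k$.

Now let $0<\omega<1$. Delete the cycles, and move to a minimizing path the flow of every path with $F^k(P)>\tilde\pi^k+\sqrt\omega$. By~\eqref{eq:gap}, the amount moved is at most $\sqrt\omega$, and each cycle satisfies $f_C^k\,c_a^k(f_C^k)\leq\rho\omega$ on its arcs. Hence loads and path costs change by at most $2^{N}\omega^{1/(p+1)}$, where $N$ is polynomial in the input size. After increasing $N$ if necessary, every path used in the new routing costs at most $\rho\pi^k+\omega'$, with $\omega'=2^N\omega^{1/(p+1)}$. Lemma~\ref{lem:cmin} gives $\pi^k\geq(c_{\min}-\omega')/\rho$. We can therefore ensure $\omega'\leq\varepsilon\pi^k$ with $\log(1/\omega)$ polynomially bounded. Proposition~\ref{prop:vi} completes the proof.
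\end{proof}

\section{Two polynomial algorithms}\label{sec:algorithms}

\subsection{The algorithms}\label{subsec:algorithms}

The first algorithm views each class, on each arc, as a mixture of a sensitive type and an insensitive type. Each type counts its own flow in full and the flow of the other type at a discount. A small discount already makes the costs monotone.

\begin{theorem}\label{thm:spread}
Let $\kappa\geq1$ and $r\geq1$ be rational numbers with $r\geq\rho^*(\kappa r^{p-1})$. On instances of degree $p$ and spread at most $\kappa$, an $(r^p+\varepsilon)$-equilibrium can be computed in time polynomial in the input size and $\log(1/\varepsilon)$. If $p=1$, an $r$-equilibrium can be computed in polynomial time by one convex quadratic program.
\end{theorem}

In the second algorithm, each player announces the order of magnitude of its cost. This determines the load that it can tolerate on each arc. The players are then routed according to linear costs whose matrix is skew-symmetric.

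\begin{theorem}\label{thm:lp}
Suppose we are given a bound $L\geq2$ on the number of arcs of every $s^k$-$t^k$ path; one can always take $L=|V|$. On any instance of degree $p$, a $(CL\log L)^p$-equilibrium can be computed in polynomial time by one linear program. Here $C$ is an absolute constant.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:spread}}\label{subsec:spread}

\begin{lemma}\label{lem:twotypes}
For $1\leq j\leq p$, the map $\varphi_j(u,v)=\bigl(\kappa(u+v/r)^j,\;(v+u/r)^j\bigr)$ is monotone on $\R_+^2$.
\end{lemma}

\begin{proof}
Away from the origin, its Jacobian is
$$\begin{pmatrix}P&P/r\\Q/r&Q\end{pmatrix},\qquad\text{where } P=\kappa j(u+v/r)^{j-1}\text{ and } Q=j(v+u/r)^{j-1}.$$
The symmetric part is positive semidefinite if and only if $(P+Q)/(2r)\leq\sqrt{PQ}$, that is, $r\geq\rho^*(P/Q)$. The quotient of $u+v/r$ by $v+u/r$ lies in $[1/r,r]$, so $P/Q$ and $Q/P$ are both at most $\kappa r^{p-1}$. The function $\rho^*$ satisfies $\rho^*(y)=\rho^*(1/y)$ and increases on $[1,\infty)$. The hypothesis on $r$ thus gives the required inequality, and integrating along segments proves monotonicity.
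\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Fix an arc $a$ and an exponent $j\geq1$, and let $\alpha=\min_k\alpha_{a,j}^k$. By the bound on the spread, we can write $\alpha_{a,j}^k=\alpha(\kappa\theta_k+1-\theta_k)$ with rational $\theta_k\in[0,1]$. Put $u=\sum_k\theta_kx_a^k$ and $v=\sum_k(1-\theta_k)x_a^k$, so that $u+v=x_a$. Define
$$F_{a,j}^k(\xx)=\alpha\bigl(\kappa\theta_k(u+v/r)^j+(1-\theta_k)(v+u/r)^j\bigr).$$
Both $u+v/r$ and $v+u/r$ lie in $[x_a/r,x_a]$. Hence $F_{a,j}^k(\xx)$ lies between $\alpha_{a,j}^kx_a^j/r^p$ and $\alpha_{a,j}^kx_a^j$.

Let $B$ be the linear map $(x_a^k)_k\mapsto(u,v)$. Then $(F_{a,j}^k)_k=\alpha B^T\circ\varphi_j\circ B$, which is monotone by Lemma~\ref{lem:twotypes}. Consequently, the map defined by $F_a^k=\beta_a^k+\sum_jF_{a,j}^k$ is monotone and satisfies~\eqref{eq:sandwich} with $\rho=r^p$. If $p=1$, it is affine, and the symmetric part of its matrix is positive semidefinite. Apply Proposition~\ref{prop:surrogate}.
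\end{proof}

\subsection{Proof of Theorem~\ref{thm:lp}}\label{subsec:lp}

Let $\Gamma$ be the least power of two larger than $1$ with $\Gamma\geq L(\log_2\Gamma+3)$, and put $\sigma=\log_2\Gamma+2$. Then $\Gamma=O(L\log L)$. We shall compute a $(16\Gamma)^p$-equilibrium.

Let $\Theta$ be a power of two larger than the total demand. Choose integers $j_0<j_1$, of polynomial absolute value, such that
$$2^{pj_0}(4\Gamma)^p<c_{\min}\qquad\text{and}\qquad 2^{pj_1}\geq c_a^k(\Theta)\quad\text{for all $a$ and $k$.}$$
The integers of $[j_0,j_1]$ are the \emph{levels}. Write $g_a^k=c_a^k-\beta_a^k$, and note that $g_a^k(ux)\leq u^pg_a^k(x)$ for $u\geq1$.

Arc $a$ is \emph{open} to class $k$ at level $j$ if $\beta_a^k\leq2^{pj}$. Its \emph{capacity} $\theta_a^{k,j}$ is the largest power of two $\theta\leq\Theta$, with an exponent of either sign, such that $g_a^k(\theta)\leq2^{pj}$. The exponents are polynomially bounded, and
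\begin{equation}\label{eq:doubling}
\theta_a^{k,j+1}\geq\min(2\theta_a^{k,j},\Theta).
\end{equation}
At level $j_1$, every arc is open and has capacity $\Theta$.

We define a polytope $Y$. For each class $k$ and level $j$, there are a variable $d^{k,j}\geq0$ and a nonnegative $s^k$-$t^k$ flow $(x_a^{k,j})_a$ of value $d^{k,j}$, supported on the open arcs. We require $\sum_jd^{k,j}=d^k$. For each arc $a$, and each power of two $\theta$ between the smallest capacity and $\Theta$, we also require
\begin{equation}\label{eq:capacity}
\sum_{(k,j):\;\theta_a^{k,j}\leq\theta}x_a^{k,j}\leq\theta.
\end{equation}
The case $\theta=\Theta$ shows that the load $x_a=\sum_{k,j}x_a^{k,j}$ is at most $\Theta$. Routing everybody at level $j_1$ shows that $Y$ is nonempty. Put
$$\xi_a^{k,j}=\frac{x_a}{\theta_a^{k,j}}\qquad\text{and}\qquad S_a=\sum_{k,j}\frac{x_a^{k,j}}{\theta_a^{k,j}}.$$

Let $F$ be the affine map whose coordinate for $d^{k,j}$ is $j$, and whose coordinate for $x_a^{k,j}$ is $(\xi_a^{k,j}+\sigma-S_a)/\Gamma$. Its matrix is skew-symmetric, because
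$$\sum_{k,j}x_a^{k,j}(\xi_a^{k,j}-S_a)=x_aS_a-x_aS_a=0$$
identically. The algorithm computes a solution of $(Y,F)$ by Proposition~\ref{prop:vi}(1), and decomposes each of its flows into paths and cycles. We call these paths and cycles \emph{used}.

The solution minimizes over $Y$ the linear form given by its own image under $F$. By duality, we can drop the constraints~\eqref{eq:capacity} in exchange for multipliers $\nu_{a,\theta}\geq0$ that vanish on the slack constraints. Define the \emph{length} of arc $a$ for class $k$ at level $j$ as
$$w_a^{k,j}=\frac{\xi_a^{k,j}+\sigma-S_a}{\Gamma}+\sum_{\theta\geq\theta_a^{k,j}}\nu_{a,\theta}.$$
Optimality then has three consequences. No open cycle has negative length. Used cycles have length zero. A path $P$ used by class $k$ at level $j$ minimizes $j+w^{k,j}(P)$ over all levels and all $s^k$-$t^k$ paths open at those levels.

\begin{lemma}\label{lem:lengths}
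We have $S_a\leq\sigma$ on every arc, and no cycle is used. A path $P$ used by class $k$ at level $j$ has positive length and satisfies $\sum_{a\in P}\xi_a^{k,j}\leq3\Gamma$.
\end{lemma}

\begin{proof}
Let $P$ be a path or a cycle used by class $k$ at level $j$, and let $P'$ be the set of its arcs of capacity less than $\Theta$. The other arcs have $\xi_a^{k,j}\leq1$.

Suppose that $P'$ is nonempty, so that $j<j_1$. At level $j+1$, the arcs of $P$ remain open and their sums of multipliers do not increase. By~\eqref{eq:doubling}, the length of $P$ drops by at least $\frac1{2\Gamma}\sum_{a\in P'}\xi_a^{k,j}>0$. For a cycle this is impossible. For a path the drop is at most $1$, so $\sum_{a\in P'}\xi_a^{k,j}\leq2\Gamma$.

It follows that $\sum_{a\in P}\xi_a^{k,j}\leq2\Gamma+L\leq3\Gamma$ for every used path. It also follows that $x_a^{k,j}>0$ implies $\theta_a^{k,j}\geq x_a/(2\Gamma)$.

Consider an arc with $x_a>0$. The flows of capacity at least $x_a$ contribute at most $1$ to $S_a$ in total. The interval $[x_a/(2\Gamma),x_a)$ contains $\log_2\Gamma+1$ powers of two. By~\eqref{eq:capacity}, the flows with any one of these capacities contribute at most $1$. Thus $S_a\leq\sigma$. Every arc with positive load now has positive length, which excludes used cycles.
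\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
By Lemma~\ref{lem:lengths}, the used paths form a routing. In particular, $x_a<\Theta$ on every arc. Fix a class $k$ and a path $Q$ of cost $\pi^k$. Let $j$ be the least level with $2^{p(j-1)}\geq\pi^k$, or $j=j_1$ if there is none.

We claim that every arc $a$ of $Q$ is open at level $j$ and satisfies $\theta_a^{k,j}>x_a$. This is clear if $j=j_1$. Otherwise $\beta_a^k\leq2^{pj}$ and $g_a^k(2x_a)\leq2^p\pi^k\leq2^{pj}$. The claim follows, since $(x_a,2x_a]$ contains a power of two when $x_a>0$.

The multipliers occurring in $w^{k,j}(Q)$ therefore vanish, and $w^{k,j}(Q)\leq L(1+\sigma)/\Gamma\leq1$. Let $P$ be used by class $k$ at level $j'$. Then $j'<j'+w^{k,j'}(P)\leq j+1$, so $j'\leq j$. Each arc $a$ of $P$ satisfies
$$c_a^k(x_a)\leq2^{pj'}\bigl(1+\max(1,\xi_a^{k,j'})^p\bigr).$$
Summing and using Lemma~\ref{lem:lengths}, we get
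$$c^k(P)\leq2^{pj}\bigl(2L+(3\Gamma)^p\bigr)\leq2^{pj}(4\Gamma)^p.$$
Lemma~\ref{lem:cmin} and the choice of $j_0$ now exclude $j=j_0$. Hence $2^{p(j-2)}<\pi^k$, and $c^k(P)\leq(16\Gamma)^p\pi^k$.
\end{proof}

\section{A network that simulates circuits}\label{sec:hardness}

The construction is based on chains of subnetworks, called units, in which each unit congests its two neighbors. In the intended state of a chain, full and empty units alternate, and an empty unit is $R$ times as expensive as a full one. If $\rho<R$, a $\rho$-equilibrium must follow this pattern, except near the far end of the chain. Since the units grow geometrically along the chain, a very small flow then controls a very large one. This allows us to wire chains into a circuit.

\subsection{Preliminaries on \textsc{Pure-Circuit}}\label{subsec:pure}

An instance consists of nodes and gates. Each gate involves three distinct nodes, each node is the output of exactly one gate, and cycles are allowed. A solution assigns a value in $\{0,1,\bot\}$ to each node, subject to the following rules.
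\begin{itemize}
\item A \NOR{} gate has two inputs and one output. If both inputs are $0$, the output is $1$. If some input is $1$, the output is $0$.
\item A \PUR{} gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs are equal to it.
\end{itemize}
Finding a solution is PPAD-complete \citep{DFHM24}.

We may assume that each node is an input of at most one gate. Indeed, the uses of a node can be redirected to the leaves of a binary tree of \PUR{} gates rooted at that node. The leaves copy a value in $\{0,1\}$, and the value $\bot$ triggers no rule.

\subsection{Units, wires, and copies}\label{subsec:network}

\subsubsection{Parameters}
Let $\tau>0$, $\lambda>1$, and $\gamma>1$ be rational, and let $q,q'$ be positive integers with $q'/q=\tau\gamma$. Define $b$, $f$, and $R$ by
\begin{equation}\label{eq:bf}
b=\frac{\tau}{\lambda+\tau^{p+1}},\qquad f=\frac{\lambda}{\lambda+\tau^{p+1}},\qquad R=b+f\tau^p=\frac{\tau+\lambda\tau^p}{\lambda+\tau^{p+1}}.
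\end{equation}
Note that $b\tau^p+f=1$. Let $\rho$ be rational with $1\leq\rho<R$. Choose $\eta\leq1/10$, the reciprocal of a positive integer, such that $\rho(1+3\eta)\leq R-\eta$. Put
$$W_1=\lceil2R\rceil,\qquad W_2=W_1^2/\eta,\qquad\varepsilon_0=\eta/(4W_2),\qquad Z=4\rho^2/f.$$
Let $g$, and then $\ell$, be the least integers such that
$$\gamma^{g-1}\geq Z(16W_2/\eta)^2\qquad\text{and}\qquad\lambda^{2g+1-\ell}\leq\eta\varepsilon_0.$$
We have $g\geq2$ and $\ell>2g+1$.

We describe two versions of the network at once. The \emph{balanced} version has small spread, and the \emph{short} version has short paths. Both have three classes, with a common origin $s$ and a common destination $t$.

\subsubsection{Units and couplings}
We first translate the circuit into a system of units and couplings. A \emph{unit} $i$ has a class and a \emph{mass} $m_i>0$. A \emph{coupling} joins a unit $i$, its \emph{driver}, to a unit $j$ of another class, its \emph{reader}. It has a degree $p'$, two positive integer \emph{widths} $(q_i,q_j)$, and two positive \emph{weights} $(b',f')$. Its \emph{ratio} is $T=(m_i/q_i)/(m_j/q_j)$.

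Each node $v$ of the circuit gets a \emph{wire}, made of units called \emph{stages} and numbered $0,1,\dots,\ell$. Stage $i$ has mass $\gamma^i$. For $i<\ell$, it drives stage $i+1$ through a coupling of degree $p$, widths $(q,q')$, and weights $(b,f)$. The ratio of this coupling is $\tau$. Stages $0$ and $\ell$ are \emph{closed}. Stage $1$ is the \emph{head}, and it has class $3$. The other stages have class $1$ if they are even and class $2$ if they are odd. The \emph{tap} of the wire is stage $2g+1$ if $v$ is the output of a \NOR{} gate, and stage $2g$ otherwise.

For each gate, the tap of each input drives the head of each output through a coupling called a \emph{link}. A link has a \emph{strength} $W$, equal to $W_2$ for the second output of a \PUR{} gate and to $W_1$ in all other cases. It has degree $1$ and widths $(Q,1)$, where $Q=16W/\eta$ in the balanced version and $Q=1$ in the short one. Its weights are $(\eta/(16T),\,W/T)$, where $T$ is its ratio. The driver of a link is at least $\gamma^{g-1}$ times as heavy as the reader, so
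\begin{equation}\label{eq:T}
T\geq16W_2Z/\eta.
\end{equation}

Each unit belongs to at most four couplings. We can thus color the couplings greedily with $1,\dots,7$ so that those of any one unit have distinct colors.

\subsubsection{The graph and its costs}
We cannot predict the minimum costs $\pi^k$, so we build one copy of the system for each guess of these costs. Let $\Pi$ be the set of numbers $2(1+\eta/2)^{-j}$, for integers $j\geq0$, that are at least $1/(2\rho)$. There is one copy for each $(\hat\pi_1,\hat\pi_2,\hat\pi_3)\in\Pi^3$, and the copies share only $s$ and $t$. A copy has integer \emph{multiplicities} $n_1,n_2,n_3$. In the short version they are equal to $1$. In the balanced version $n_k=N/\hat\pi_k$, where $N$ is a common multiple of the numerators of the elements of $\Pi$.

In each copy, a unit is realized as a series composition from $s$ to $t$. It has one section for each of its couplings, in increasing order of color, and consecutive sections meet at a \emph{junction} vertex. A section consists of parallel paths, called \emph{strands}.

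Consider a coupling whose driver $i$ has class $k$ and whose reader $j$ has class $l$. The driver's section has $n_kq_i$ strands and the reader's section has $n_lq_j$ strands. They form a grid. Driver strand $y$ and reader strand $z$ share one \emph{crossing arc} $(y,z)$, and each strand meets its crossing arcs in increasing order of the other index. Crossing arcs are pairwise vertex-disjoint. Along each strand, they alternate with \emph{private arcs} of its unit, and the strand begins and ends with a private arc. A crossing arc with load $x$ costs
\begin{equation}\label{eq:crossing}
\frac{\hat\pi_kb'}{n_lq_j}\Bigl(\frac{q_jx}{m_j}\Bigr)^{p'}\quad\text{to class $k$,}\qquad\text{and}\qquad\frac{\hat\pi_lf'}{n_kq_i}\Bigl(\frac{q_jx}{m_j}\Bigr)^{p'}\quad\text{to class $l$.}
\end{equation}
The remaining class gets the same function as class $k$. Finally, we add a \emph{bypass} arc from $s$ to $t$.

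All classes have the same demand $d$, chosen larger than $Z$ times the sum of the numbers $n_km_i$ over all units of all copies, where $k$ is the class of unit $i$. Put $\omega=\eta/(24\rho d|A|)$. The bypass costs $1+\omega x$ to every class. A private arc costs $\omega x$ to the class of its unit and $3\rho+\omega x$ to the other classes. If its unit is closed, it costs $3\rho+\omega x$ to all classes. Loads are at most $3d$, so the terms $\omega x$ add up to at most $\eta/(8\rho)$ on any path.

\begin{lemma}\label{lem:shape}
The graph is acyclic. The balanced version has spread at most $\lambda\gamma$. In the short version, every path has at most $14(q+q')$ arcs.
\end{lemma}

\begin{proof}
In a coupling of color $c$, give rank $(c,2y+2z)$ to the tail of the crossing arc $(y,z)$ and rank $(c,2y+2z+1)$ to its other endpoint. Give rank $(c,\infty)$ to the junctions that follow this coupling. Place $s$ first and $t$ last. Ranks increase lexicographically along every arc, so the graph is acyclic. In the short version, a path meets at most $2(q+q')-1$ vertices of each color, which gives the bound on its length.

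In the balanced version, $n_k\hat\pi_k=n_l\hat\pi_l$. The quotient of the second coefficient in~\eqref{eq:crossing} by the first is therefore $f'q_j/(b'q_i)$. It equals $\lambda\gamma$ along a wire and $1$ on a link. On all other arcs, the classes have the same slope.
\end{proof}

\subsection{Approximate equilibria of the network}\label{subsec:analysis}

Fix a $\rho$-equilibrium of either version.

\subsubsection{Routes and intensities}
A \emph{route} of a unit is an $s$-$t$ path formed by one strand from each of its sections. Because of the bypass, $\pi^k\leq2$. A used path thus costs at most $2\rho$, and it contains no arc with constant term $3\rho$. The two private arcs that leave a crossing arc belong to different classes, so a used path cannot change strands there. Every path used by class $k$ is therefore the bypass or a route of a unit of class $k$ that is not closed.

Consider a strand of unit $i$ in a coupling where $i$ has width $q_i$. Its \emph{intensity} is its flow multiplied by $q_i/m_i$. The mean intensity over a section is the total flow of the unit divided by $n_km_i$, where $k$ is its class. This mean is the same in all sections of the unit, and we denote it by $\zeta_i$. The \emph{light route} of the unit takes a least loaded strand in each section. Its strands have intensity at most $\zeta_i$.

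Within a copy, the \emph{scaled cost} for class $k$ is the cost divided by $\hat\pi_k$. In a coupling, let $\xi$ and $\xi'$ be the intensities of a driver strand and a reader strand, chosen uniformly and independently. By~\eqref{eq:crossing}, the scaled cost of the crossing arcs of a strand is
\begin{equation}\label{eq:strand}
b'\,\E_{\xi'}(T\xi+\xi')^{p'}\quad\text{for a driver strand,}\qquad f'\,\E_{\xi}(T\xi+\xi')^{p'}\quad\text{for a reader strand.}
\end{equation}
Since $\hat\pi_k\geq1/(2\rho)$, the terms $\omega x$ contribute at most $\eta/4$ to the scaled cost of a route.

\begin{lemma}\label{lem:copy}
Every unit satisfies $\zeta_i\leq Z$. Moreover, one can find in polynomial time a copy in which, for the class of each unit,
\begin{enumerate}
\item every route has scaled cost at least $1+2\eta$;
\item every used route has scaled cost at most $\rho(1+3\eta)\leq R-\eta$.
\end{enumerate}
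\end{lemma}

\begin{proof}
A unit of class $k$ with $\zeta_i>0$ is the reader of a coupling of its wire. In that coupling, it has a used strand of intensity at least $\zeta_i$. By~\eqref{eq:strand}, $\hat\pi_kf\zeta_i^p\leq2\rho$. Hence $\zeta_i^p\leq Z$, and $\zeta_i\leq Z$ because $Z\geq1$.

By the choice of $d$, every class then uses the bypass, so $1/\rho\leq\pi^k\leq2$. The interval $[\pi^k/(1+3\eta),\,\pi^k/(1+2\eta)]$ is contained in $[1/(2\rho),2]$, and the quotient of its endpoints is at least $1+\eta/2$. It therefore contains some $\hat\pi_k\in\Pi$. The copy $(\hat\pi_1,\hat\pi_2,\hat\pi_3)$ has the required properties.
\end{proof}

We work in this copy from now on. Consider a link of strength $W$ from $i$ to $j$. By~\eqref{eq:strand}, a reader strand pays $W(\zeta_i+\xi'/T)$ and a driver strand pays $\frac{\eta}{16}(\xi+\zeta_j/T)$. Together with~\eqref{eq:T} and Lemma~\ref{lem:copy}, this gives two estimates for the scaled costs on the crossing arcs of the link.
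\begin{itemize}
\item[(a)] Every route of the reader pays at least $W\zeta_i$, and its light route pays at most $W\zeta_i+\eta/16$.
\item[(b)] If $\zeta_i\leq1$, the light route of the driver pays at most $\eta/8$.
\end{itemize}

\subsubsection{Propagation along a wire}
The \emph{input} $I_v$ of the wire of $v$ is the sum of $W\zeta_i$ over the links read by its head, where $i$ is the driver and $W$ the strength of the link. The next lemma is the main step of the reduction.

\begin{lemma}\label{lem:wire}
If the input of a wire is at most $\eta/2$, its stages satisfy $\zeta_{2g}\leq\varepsilon_0$ and $\zeta_{2g+1}\geq1-\varepsilon_0$. If the input is at least $R$, they satisfy $\zeta_{2g}\geq1-\varepsilon_0$ and $\zeta_{2g+1}\leq\varepsilon_0$.
\end{lemma}

\begin{proof}
Put $h=1$ in the first case and $h=2$ in the second. In both cases $\zeta_{h-1}=0$. Indeed, stage $0$ is closed, and in the second case the head is unused by (a) and Lemma~\ref{lem:copy}(2).

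Call a stage $i\geq h-1$ \emph{high} if $i\equiv h\pmod2$, and \emph{low} otherwise. Its \emph{target} is $1$ if it is high and $0$ if it is low. Its \emph{error} $e_i$ is $\max(1-\zeta_i,0)$ if it is high and $\zeta_i$ if it is low. We must bound the errors of stages $2g$ and $2g+1$.

Define \emph{modified} intensities as follows. Every strand of a high stage $i$ gets the value $\min(\zeta_i,1)$. The strands of the low stages keep their intensities. For the coupling from stage $i$ to stage $i+1$, where $h-1\leq i<\ell$, let $\bar\xi$ and $\bar\xi'$ be the modified intensities of independent uniform strands of the two stages. Let $\xi_*$ and $\xi'_*$ be the two targets. Put
$$H_i=(\tau\bar\xi+\bar\xi')^p-(\tau\xi_*+\xi'_*)^p,\qquad\Delta_i=\E\bigl[(\bar\xi-\xi_*)H_i\bigr],\qquad\Delta'_{i+1}=\E\bigl[(\bar\xi'-\xi'_*)H_i\bigr].$$
Since $y\mapsto y^p$ is increasing on $\R_+$,
\begin{equation}\label{eq:mono}
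\tau\Delta_i+\Delta'_{i+1}\geq0.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
b\Delta_i+f\Delta'_i\leq-\eta e_i\qquad\text{for }h\leq i<\ell.
\end{equation}

Suppose first that $i$ is high. The left-hand side is then $-e_i\,(b\,\E H_i+f\,\E H_{i-1})$, so we may assume that $\zeta_i<1$. Consider the light route of stage $i$. It pays at most $\eta/4$ on private arcs. If the stage is a tap, the route pays at most $\eta/4$ on links, by (b). If the stage is the head, we are in the first case, and the route pays at most $\eta/2+\eta/8$ on links, by (a). By Lemma~\ref{lem:copy}(1), it therefore pays at least $1+\eta$ on the crossing arcs of the two couplings of the wire.

The strands of this route have intensity at most $\zeta_i$, and the two neighboring stages are unmodified. By~\eqref{eq:strand}, that payment is at most
$$b\,\E H_i+f\,\E H_{i-1}+b\tau^p+f.$$
As $b\tau^p+f=1$, we get $b\,\E H_i+f\,\E H_{i-1}\geq\eta$, and~\eqref{eq:claim} follows.

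Suppose now that $i$ is low. The left-hand side of~\eqref{eq:claim} is
$$b\,\E\bigl[\xi(\tau\xi+\bar\xi')^p\bigr]+f\,\E\bigl[\xi'(\tau\bar\xi+\xi')^p\bigr]-(b+f\tau^p)\zeta_i,$$
where the first expectation refers to the coupling driven by $i$ and the second to the coupling read by $i$. The modified intensity of a neighbor is a constant, no larger than the mean of its true intensities. By Jensen's inequality, the two expectations do not decrease when we restore the true intensities.

After this replacement, the sum of the first two terms is the total scaled cost paid by the flow of stage $i$ on these crossing arcs, divided by $n_km_i$, where $k$ is the class of the stage. By Lemma~\ref{lem:copy}(2), it is at most $(R-\eta)\zeta_i$. As $b+f\tau^p=R$, this proves~\eqref{eq:claim}.

At the ends of the wire, we have $\Delta_{h-1}=0$ and $\Delta'_\ell\leq1$. The second bound holds because stage $\ell$ is unused: $\Delta'_\ell=0$ if it is low, and $\Delta'_\ell=-\E H_{\ell-1}\leq1$ if it is high. Multiply~\eqref{eq:mono} by $\lambda^{-i}$ and sum over $i$. Using $b/f=\tau/\lambda$ and~\eqref{eq:claim}, we obtain
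$$0\leq\sum_{i=h}^{\ell-1}\frac{\lambda^{1-i}}{f}\,(b\Delta_i+f\Delta'_i)+\lambda^{1-\ell}\Delta'_\ell\leq-\frac{\eta}{f}\sum_{i=h}^{\ell-1}\lambda^{1-i}e_i+\lambda^{1-\ell}.$$
Since $f<1$, it follows that $e_i\leq\lambda^{i-\ell}/\eta$. For $i\leq2g+1$, this is at most $\varepsilon_0$.
\end{proof}

\subsubsection{Reading a solution}
Let $o_v$ be the mean intensity of the tap of $v$. Assign to $v$ the value $1$ if $o_v\geq1/2$, the value $0$ if $o_v\leq\varepsilon_0$, and the value $\bot$ otherwise.

\begin{lemma}\label{lem:decode}
This assignment solves the \textsc{Pure-Circuit} instance.
\end{lemma}

\begin{proof}
Let $v$ be an output of a gate. If all inputs of the gate have value $0$, then $I_v\leq2W_2\varepsilon_0=\eta/2$. If some input has value $1$, then $I_v\geq W_1/2\geq R$. By Lemma~\ref{lem:wire} and the position of the taps, the output of a \NOR{} gate is $1$ in the first case and $0$ in the second. The outputs of a \PUR{} gate are $0$ in the first case and $1$ in the second.

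It remains to show that a \PUR{} gate with input $u$ always has an output in $\{0,1\}$. If $W_1o_u\leq\eta/2$, its first output is $0$. Otherwise $W_2o_u>W_1/2\geq R$, and its second output is $1$.
\end{proof}

\subsubsection{Two classes}

\begin{lemma}\label{lem:two}
If $\rho<2$, the balanced version can be modified to have only two classes. It remains acyclic, its spread remains at most $\lambda\gamma$, and Lemma~\ref{lem:decode} still holds.
\end{lemma}

\begin{proof}
Choose $\eta$ so that, in addition, $\rho(1+3\eta)<2$. Index the copies by $\Pi^2$. Along each wire, head included, alternate classes $1$ and $2$ so that the tap has class $1$. The heads of the outputs of \PUR{} gates then have class $2$, and their links are kept. The output $v$ of a \NOR{} gate has a head of class $1$. We replace its two links as follows.

Add two units $v^-$ and $v^+$ of class $2$ and mass $\gamma^g$, with mean intensities $\zeta^-$ and $\zeta^+$. The unit $v^-$ reads the taps of the two inputs of the gate, through links of strength $W_1$. The unit $v^+$ drives the head of $v$, through a link of strength $W_2$. The routes of both units begin with a common private arc, whose cost has the additional term $\hat\pi_2x/(n_2\gamma^g)$ for both classes. For class $2$, the scaled value of this term is $\zeta^-+\zeta^+$. The routes of $v^+$ continue with a private arc that has the additional constant cost $\hat\pi_2$.

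The common arc ensures that $\zeta^\pm\leq4\rho^2\leq Z$, and~\eqref{eq:T} holds for the new links. Thus Lemmas~\ref{lem:copy} and~\ref{lem:wire} and the estimates (a) and (b) are unchanged, as are acyclicity and the bound on the spread.

Suppose that both inputs of the gate have value $0$. The light route of $v^-$ then has scaled cost at most $\zeta^-+\zeta^++\eta$, so $\zeta^-+\zeta^+>1$. Every route of $v^+$ has scaled cost more than $2$. Hence $\zeta^+=0$ and $I_v=0$.

Suppose that some input has value $1$. Then $\zeta^-=0$ by (a). If $\zeta^+<\eta$, the light route of $v^+$ would have scaled cost less than $\eta+1+\eta/4+\eta/8$, contradicting Lemma~\ref{lem:copy}(1). Hence $I_v\geq W_2\eta\geq R$.

These are the two implications used for \NOR{} gates in the proof of Lemma~\ref{lem:decode}.
\end{proof}

\subsection{Reduction and main results}\label{subsec:main}

For fixed parameters, the network can be built in time polynomial in the size of the circuit. It remains to choose the parameters. For $\kappa>1$, put
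$$\rho_p(\kappa)=\max_{\tau>0}\frac{\tau+\kappa\tau^p}{\kappa+\tau^{p+1}}.$$

\begin{proposition}\label{prop:hard}
Fix rational numbers $\kappa>1$ and $1\leq\rho<\rho_p(\kappa)$. Computing a $\rho$-equilibrium is PPAD-hard on instances of degree $p$ and spread at most $\kappa$. This holds on acyclic graphs with three classes that share their origin and destination, and with two such classes if $\rho<2$.
\end{proposition}

\begin{proof}
By continuity, there are rational numbers $\tau>0$ and $\lambda\in(1,\kappa)$ for which the number $R$ of~\eqref{eq:bf} exceeds $\rho$. Put $\gamma=\kappa/\lambda$, and write $\tau\gamma=q'/q$. Apply Lemmas~\ref{lem:shape}, \ref{lem:decode}, and~\ref{lem:two} to the balanced version.
\end{proof}

\begin{theorem}\label{thm:affine}
Fix rational numbers $\kappa\geq1$ and $\rho\geq1$. Consider the problem of computing a $\rho$-equilibrium of an instance with affine costs and spread at most $\kappa$.
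\begin{enumerate}
\item If $\rho\geq(1+\kappa)/(2\sqrt\kappa)$, it can be solved in polynomial time.
\item If $\rho<(1+\kappa)/(2\sqrt\kappa)$, it is PPAD-complete, even on acyclic graphs with three classes that share their origin and destination. Two classes suffice if $\rho<2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem~\ref{thm:spread} with $p=1$ and $r=\rho$. In part (2) we have $\kappa>1$. The function $(1+\kappa)\tau/(\kappa+\tau^2)$ attains its maximum at $\tau=\sqrt\kappa$, so $\rho_1(\kappa)=\rho^*(\kappa)$. Hardness thus follows from Proposition~\ref{prop:hard}. The problem is in PPAD because computing an exact equilibrium is \citep{MP19,FHHH23}.
\end{proof}

\begin{theorem}\label{thm:degree}
For every $p$, there are constants $C_p>0$ and $\delta_p>0$ with the following property. Fix a rational $\delta\in(0,\delta_p)$, and consider instances of degree $p$ and spread at most $1+\delta$. Computing a $\rho$-equilibrium is polynomial if $\rho\geq1+p\delta^2/8+C_p\delta^3$, and PPAD-hard if $1\leq\rho\leq1+p\delta^2/8-C_p\delta^3$.
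\end{theorem}

\begin{proof}
Let $\kappa=1+\delta$ and $r=1+\delta^2/8+C\delta^3$, where $C$ is a positive integer. As long as $C\delta\leq1$, we have $\kappa r^{p-1}=1+\delta+O(\delta^2)$, and hence
$$\rho^*(\kappa r^{p-1})=1+\delta^2/8+O(\delta^3),$$
with implied constants depending only on $p$. For $C$ large enough and $\delta$ small enough, Theorem~\ref{thm:spread} therefore applies. With $\varepsilon=\delta^3$, it gives the factor $1+p\delta^2/8+O(\delta^3)$.

For the lower bound, take $\tau=1+\delta/2$. Then
$$\rho_p(\kappa)-1\geq\frac{(\tau^p-1)(\kappa-\tau)}{\kappa+\tau^{p+1}}=\frac{p\delta^2}{8}+O(\delta^3),$$
and Proposition~\ref{prop:hard} applies.
\end{proof}

\begin{remark}
The values quoted in the introduction for $p=4$ and $\kappa=1.2$ come from $r=1.005$ in Theorem~\ref{thm:spread} and from $\tau=1.1$ in the definition of $\rho_4(\kappa)$.
\end{remark}

The last theorem shows that the guarantee of Theorem~\ref{thm:lp} is optimal up to a factor $O(\log L)^p$.

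\begin{theorem}\label{thm:general}
The following problems are PPAD-hard for costs of degree $p$, even on acyclic graphs with three classes that share their origin and destination.
\begin{enumerate}
\item For any fixed integer $L\geq256$, computing an $(L/256)^p$-equilibrium when all paths have at most $L$ arcs.
\item For any fixed $\varepsilon\in(0,p)$, computing a $|V|^{p-\varepsilon}$-equilibrium.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the short version, with an integer $\tau\geq4$ and
$$\lambda=\tau^{p+1},\qquad\gamma=2,\qquad q=1,\qquad q'=2\tau,\qquad\rho=\tau^p/4.$$
Then $f=1/2$ and $R=(\tau^p+\tau^{-p})/2>2\rho$, so we can take $\eta=1/10$. By Lemma~\ref{lem:decode}, a $\rho$-equilibrium solves the circuit. By Lemma~\ref{lem:shape}, paths have at most $14(2\tau+1)\leq32\tau$ arcs.

For (1), take $\tau=\lfloor L/32\rfloor$. Then $\tau\geq L/64$, and so $\rho\geq(L/256)^p$.

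For (2), observe that $W_1$, $W_2$, $Z$, and $1/\varepsilon_0$ are bounded by polynomials in $\tau$. Hence $g$, $\ell$, and $|\Pi|$ are $O(\log\tau)$. Each coupling has $O(\tau)$ vertices. A circuit with $n$ nodes therefore gives $|V|=O(n\tau\log^4\tau)$, and the network can be built in time polynomial in $n$ and $\tau$. Take $\tau=n^C$, where $C$ is a fixed integer larger than $p/\varepsilon$. Then $(C+1)(p-\varepsilon)<Cp$, so $|V|^{p-\varepsilon}\leq\rho$ for all sufficiently large $n$.
\end{proof}

\end{document}
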